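# A short proof of the Cooke–Laugwitz presentation of small reflection equation algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooke and Laugwitz gave generators and relations for the small reflection equation algebras of $GL_n$ and $SL_n$ at odd roots of unity. We give a short proof, valid also for the integral forms, using only textbook facts about quantum matrices. The quadratic, nilpotency and unipotency relations all come from entries of one matrix identity, $L(a)\star X=X\,L(a)$. The Jordan–White determinant formula, which the original proof quotes, is derived by one Laplace expansion. We also correct two misprints in the statement.

## 1. The theorem

Let $q$ be a primitive $\ell$-th root of unity, with $\ell\ge3$ odd, and put $h=q-q^{-1}$. The ground ring is $\mathbb C$ or the ring of cyclotomic integers $\mathbb Z[q]$. We write $[P]=1$ if the statement $P$ holds and $[P]=0$ otherwise.

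The algebra $A=O_q(M_n)$ is generated by the entries of the $n\times n$ matrix $X=(x_{ij})$, subject to
$$
\begin{aligned}
x_{il}x_{ij}&=q\,x_{ij}x_{il}\quad(j<l),&\qquad x_{kj}x_{ij}&=q\,x_{ij}x_{kj}\quad(i<k),\\
x_{kj}x_{il}&=x_{il}x_{kj},& x_{kl}x_{ij}&=x_{ij}x_{kl}+h\,x_{il}x_{kj}\quad(i<k,\ j<l).
\end{aligned}\tag{1}
$$
It is a bialgebra with $\Delta x_{ij}=\sum_m x_{im}\otimes x_{mj}$ and $\varepsilon(x_{ij})=\delta_{ij}$. Inverting the quantum determinant $\det$ gives a Hopf algebra containing $A$, with antipode $S$ and dual R-matrix $r$. The nonzero values of $r$ on the generators of $A$ are
$$
r(x_{ii},x_{jj})=q^{\delta_{ij}},\qquad r(x_{ij},x_{ji})=h\quad(i<j).\tag{2}
$$
Majid's covariantized product on $A$ is, in Sweedler notation,
$$
a\star b=a_{(2)}b_{(3)}\;r(a_{(3)},Sb_{(1)})\,r(a_{(1)},b_{(2)}).\tag{3}
$$
In [CL] the values (2) carry an extra factor $q^{-1/n}$. It cancels in (3), because $S$ negates degrees.

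The small quantum function algebras are
$$
o(GL_n)=A/(x_{ij}^\ell-\delta_{ij}),\qquad o(SL_n)=A/(x_{ij}^\ell-\delta_{ij},\ \det-1).
$$
No localization is needed, since $\det$ is already invertible in the first quotient [Ta, §5]. The **small reflection equation algebras** $b(GL_n)$ and $b(SL_n)$ are these quotients with the product induced by $\star$. Our proof shows in passing that $\star$ descends to them for all $n$ and $\ell$.

To state the presentation, take symbols $u_{ij}$, $1\le i,j\le n$, and put
$$
\langle ij|kl\rangle=q^{\delta_{jk}}u_{ij}u_{kl}+\delta_{jk}\,h\sum_{m<j}u_{im}u_{ml}.
$$
Let $B$ be the algebra generated by the $u_{ij}$ subject to
$$
\begin{aligned}
\langle ij|il\rangle&=q^{-1}\langle il|ij\rangle &&(j<l), &&\text{(Q1)}\\
\langle ij|kj\rangle&=q\,\langle kj|ij\rangle &&(i<k), &&\text{(Q2)}\\
\langle il|kj\rangle&=\langle kj|il\rangle+h\,\langle kl|ij\rangle &&(i<k,\ j<l), &&\text{(Q3)}\\
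\langle ij|kl\rangle&=\langle kl|ij\rangle &&(i<k,\ j<l). &&\text{(Q4)}
\end{aligned}
$$
Expanding the brackets and dividing by powers of $q$ gives the relations [CL, (4.6)–(4.9)], up to a misprint discussed below.

For a composition $\lambda\models\ell$, let $P(\lambda)=\{0,\lambda_1,\lambda_1+\lambda_2,\dots,\ell\}$ be its set of partial sums, and put
$$
\sigma_q(\lambda)=\prod_{0<s<\ell,\ s\notin P(\lambda)}(1-q^{-2s}).
$$
Let $V^k(\lambda)$ be the set of sequences $(\beta_0,\dots,\beta_\ell)$ with $\beta_s=k$ for $s\in P(\lambda)$ and $1\le\beta_s<k$ otherwise. This is [CL, Definition 4.12], with the denominator of $\sigma_q$ cancelled and the indices shifted by one.

**Theorem** (Cooke–Laugwitz [CL, Theorem 4.15 and Remark 4.17]). *The map $u_{ij}\mapsto x_{ij}$ identifies $b(GL_n)$ with the quotient of $B$ by the relations*
$$
u_{kl}^{\,\ell}=0\qquad(k\ne l),\tag{N}
$$
$$
\sum_{\lambda\models\ell}\sigma_q(\lambda)\sum_{\beta\in V^k(\lambda)}u_{\beta_0\beta_1}u_{\beta_1\beta_2}\cdots u_{\beta_{\ell-1}\beta_\ell}=1\qquad(1\le k\le n).\tag{U}
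$$
*It identifies $b(SL_n)$ with the further quotient by*
$$
\sum_{\pi\in S_n}(-q)^{\operatorname{inv}(\pi)}q^{e(\pi)}\,u_{n\pi(n)}\cdots u_{1\pi(1)}=1,\tag{D}
$$
*where $\operatorname{inv}(\pi)$ is the number of inversions and $e(\pi)=\#\{i:\pi(i)<i\}$.*

The version of [CL] dated June 12, 2025 has two misprints, which matter only for $n\ge3$. One term of (4.8) has a stray factor $q^{-1}$, and $e(\pi)$ is defined with the opposite inequality. Section 5 proves that both corrections are necessary.

## 2. Previous work and what is new

The only earlier proof I know is that of [CL]. It expands the twist of an arbitrary monomial as a sum of products of R-matrix entries over four families of indices, and finds the nonzero terms by case analysis (Propositions 4.22–4.24). Two further inductions and a recursion for $\sigma_q$ then give (U) (Lemmas 4.14 and 4.25, Proposition 4.26).

For (D), that proof quotes a theorem of Jordan and White [JW]. Their argument treats all the central generators, by what they describe as an elaborate induction on "expansion cliques".

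Moore [Mo] has since given a different presentation for $GL_n$, valid also at even roots of unity, in which (U) is replaced by relations on quantum minors. He quotes [CL, Proposition 4.23], uses similar multi-index expansions, and does not reprove (U).

What is new here is the proof.

- The six statements of [CL] listed above are replaced by computing the powers of a matrix that is scalar outside one row. The sum over compositions is then an entry of a matrix product (Step 2).
- The quadratic presentation and the determinant formula are proved rather than quoted (Steps 1 and 3).
- We check that the twisted relations generate the whole ideal (Step 4). This is left implicit in [CL], and needs an argument because twisting is not multiplicative.

Several ingredients are known. Identity (6) below is Majid's transmutation rule with the antipode removed; see [Ma, §7.4] and [KS, §10.3]. The map $L$ is the action of one of the usual Faddeev–Reshetikhin–Takhtajan $L$-matrices. The conclusion of Step 1 is due to Majid, and the monomial basis is in [DL]. Laplace expansions in $B$ appear in [JW] and [DM]. The case of (11) that drives Step 3 is contained, up to conventions, in [Mo, Lemma 4.6], where it has a different proof and purpose. The centrality of the Frobenius elements in Step 4 is known in much greater generality [GJS, §3.3.2].

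## 3. Standard facts

The proof uses only the following facts. For (F1) and (F2) see [PW, Chapters 3–5 and §7.2], and [Ta] for the integral form. For (F3) see [Ma, §§2.2, 7.4] or [KS, Chapter 10].

**(F1)** For a fixed order on the $x_{ij}$, the ordered monomials of degree $d$ form a basis of the homogeneous component $A_d$. The elements $x_{ij}^\ell$ are central in $A$.

**(F2)** For $I=\{i_1<\dots<i_k\}$ and $J=\{j_1<\dots<j_k\}$, the quantum minors
$$
\xi^I_J=\sum_{\pi\in S_k}(-q)^{-\operatorname{inv}(\pi)}x_{i_1j_{\pi(1)}}\cdots x_{i_kj_{\pi(k)}}
$$
satisfy $\Delta\xi^I_J=\sum_{|H|=k}\xi^I_H\otimes\xi^H_J$. The minors $M_J=\xi^{\{1,\dots,k\}}_J$, with $M_\emptyset=1$, have the Laplace expansion
$$
M_J=\sum_{j\in J}(-q)^{\#\{t\in J\,:\,t>j\}}\,x_{kj}\,M_{J\setminus\{j\}}.\tag{4}
$$
The element $\det=M_{\{1,\dots,n\}}$ is central and grouplike.

**(F3)** The form $r$ has convolution inverse $r(S\,\cdot\,,\cdot)$, satisfies $r(a,1)=r(1,a)=\varepsilon(a)$, and obeys
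$$
\begin{gathered}
r(ab,c)=r(a,c_{(1)})\,r(b,c_{(2)}),\qquad r(a,bc)=r(a_{(1)},c)\,r(a_{(2)},b),\\
r(a_{(1)},b_{(1)})\,a_{(2)}b_{(2)}=b_{(1)}a_{(1)}\,r(a_{(2)},b_{(2)}).
\end{gathered}\tag{5}
$$
The product $\star$ is associative with unit $1$.

## 4. The proof

### The basic identity

For all $a,b\in A$,
$$
r(a_{(2)},b_{(1)})\;a_{(1)}\star b_{(2)}
\;=\;r(a_{(1)},b_{(1)})\,a_{(2)}b_{(2)}
\;=\;b_{(1)}a_{(1)}\,r(a_{(2)},b_{(2)}).\tag{6}
$$
Indeed, by (3) the left side is
$$
a_{(2)}b_{(4)}\,r(a_{(1)},b_{(3)})\,r(a_{(3)},Sb_{(2)})\,r(a_{(4)},b_{(1)}).
$$
By (5), the last two factors merge into $r(a_{(3)},b_{(1)}Sb_{(2)})$, which reduces to counits. This gives the first equality, and the second is part of (5).

Define $L:A\to\operatorname{Mat}_n(A)$ by $L(a)_{ij}=a_{(1)}\,r(a_{(2)},x_{ij})$. By (5), $L(ab)=L(a)L(b)$ for the ordinary product. Taking $b=x_{ij}$ in (6) gives
$$
\boxed{\,L(a)\star X=X\,L(a)\,}\tag{7}
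$$
where entries are multiplied by $\star$ on the left and by the ordinary product on the right.

By (2), the matrix $L(x_{ij})$ agrees with $x_{ij}\cdot\mathrm{Id}$ outside row $j$, and its row $j$ is
$$
(h\,x_{i1},\ \dots,\ h\,x_{i,j-1},\ q\,x_{ij},\ 0,\dots,0).\tag{8}
$$

### Step 1. The map $u_{ij}\mapsto x_{ij}$ defines an isomorphism $\phi:B\to(A,\star)$

By (8), the $(k,l)$ entry of (7) for $a=x_{ij}$ says that $\langle ij|kl\rangle$, evaluated in $(A,\star)$, equals
$$
q^{\delta_{jl}}x_{kl}x_{ij}+[l<j]\,h\,x_{kj}x_{il}.
$$
Hence (Q1)–(Q4) become
$$
\begin{aligned}
x_{il}x_{ij}&=q^{-1}(x_{ij}x_{il}+h\,x_{il}x_{ij}),\\
q\,x_{kj}x_{ij}&=q^2x_{ij}x_{kj},\\
x_{kj}x_{il}+h\,x_{kl}x_{ij}&=x_{il}x_{kj}+h\,(x_{ij}x_{kl}+h\,x_{il}x_{kj}),\\
x_{kl}x_{ij}&=x_{ij}x_{kl}+h\,x_{il}x_{kj}.
\end{aligned}
$$
These hold by (1), so $\phi$ is a homomorphism. It is graded, because $\Delta A_d\subseteq A_d\otimes A_d$.

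Inverting $r$ in (6) gives $ab=r(Sa_{(1)},b_{(1)})\,r(a_{(3)},b_{(2)})\,a_{(2)}\star b_{(3)}$. Thus $A_{d+1}=A_dA_1\subseteq A_d\star A_1$, and $\phi$ is onto.

Order the letters $u_{ij}$ lexicographically. Each strictly increasing two-letter word occurs, with an invertible coefficient, as the first term on the left of one of (Q1)–(Q4). Every other word in that relation has either a smaller sum of row indices, or the same sum and a larger first letter. Rewriting such a pair inside a longer word therefore lowers the row sum, or preserves it and raises the word lexicographically. This process terminates, so the weakly decreasing words span $B_d$.

By (F1), the number of these words is the rank of the free module $A_d$. Their images span $A_d$, so they form a basis. Hence $\phi$ is an isomorphism.

### Step 2. The left sides of (N) and (U) map to $x_{kl}^\ell$ and $x_{kk}^\ell$

Let $y=x_{kl}$ and $h_N=q^N-q^{-N}$. For $N\ge1$, the matrix $L(y^N)=L(y)^N$ agrees with $y^N\cdot\mathrm{Id}$ outside row $l$, and its row $l$ is
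$$
y^{N-1}\,(h_Nx_{k1},\ \dots,\ h_Nx_{k,l-1},\ q^Ny,\ 0,\dots,0).\tag{9}
$$
This follows from (8) by induction, since $x_{kj}y=q^{-1}yx_{kj}$ for $j<l$, and $q^{-1}h_N+q^Nh=h_{N+1}$. We now read off row $k$ of (7) for $a=y^N$.

*Case $k\ne l$.* The $(k,l)$ entry is $y^N\star y=q^Ny^{N+1}$. Since $\ell$ is odd,
$$
\phi(u_{kl}^{\,\ell})=q^{\ell(\ell-1)/2}y^\ell=y^\ell .
$$

*Case $k=l$.* For $j\le k$, the $(k,j)$ entry is
$$
h_N\sum_{m<k}(y^{N-1}x_{km})\star x_{mj}+q^N\,y^N\star x_{kj}=q^N\,y^Nx_{kj}.
$$
For $j<k$, the right side arises as $x_{kj}y^N+h_Ny^Nx_{kj}$.

Let $X_k$ be the upper left $k\times k$ block of $X$. Define a row vector and a $k\times k$ matrix by
$$
w_N=y^{N-1}(x_{k1},\dots,x_{kk}),\qquad D_N=\operatorname{diag}(1-q^{-2N},\dots,1-q^{-2N},1).
$$
After division by $q^N$, the equation above reads $w_{N+1}=(w_ND_N)\star X_k$. Since $w_1$ is the last row of $X_k$, we get
$$
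x_{kk}^{\,\ell}=\bigl(X_kD_1\star X_kD_2\star\cdots\star X_kD_{\ell-1}\star X_k\bigr)_{kk}.
$$
This entry is a sum over sequences $(\beta_0,\dots,\beta_\ell)$ in $\{1,\dots,k\}$ with $\beta_0=\beta_\ell=k$. The term $x_{\beta_0\beta_1}\star\cdots\star x_{\beta_{\ell-1}\beta_\ell}$ has coefficient $\prod_{s:\,\beta_s<k}(1-q^{-2s})$. Each sequence lies in exactly one $V^k(\lambda)$, namely the one with $P(\lambda)=\{s:\beta_s=k\}$, and its coefficient is $\sigma_q(\lambda)$. So the entry is the image of the left side of (U).

### Step 3. The left side of (D) maps to $\det$

Taking $a=x_{ij}$ in the first equality of (6) shows that, for $b\in A$ and scalars $c_1,\dots,c_n$,
$$
r(x_{ij},b_{(1)})\,b_{(2)}=\delta_{ij}c_i\,b\ \text{ for all }i,j
\quad\Longrightarrow\quad
c_j\;x_{ij}\star b=c_i\,x_{ij}\,b\ \text{ for all }i,j.\tag{10}
$$

We apply this to $b=M_J$ with $|J|=k$, for which $\Delta M_J=\sum_HM_H\otimes\xi^H_J$. By (2) and (5), $r(x_{ij},\cdot)$ kills every monomial containing a factor $x_{st}$ with $s<t$. Among the monomials defining the minors $M_H$, only $x_{11}\cdots x_{kk}$ has no such factor, and on it $r(x_{ij},\cdot)$ takes the value $\delta_{ij}q^{[i\le k]}$. So (10) applies with $c_i=q^{[i\le k]}$:
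$$
x_{ij}\,M_J=q^{[j\le k]-[i\le k]}\;x_{ij}\star M_J\qquad(|J|=k).\tag{11}
$$
Using (11) for the minors of size $k-1$ in (4), we obtain
$$
M_J=\sum_{j\in J}(-q)^{\#\{t\in J\,:\,t>j\}}\,q^{[j<k]}\;x_{kj}\star M_{J\setminus\{j\}}.
$$
Iterate this for $k=n,n-1,\dots,1$, and write $\pi(k)$ for the column chosen in row $k$. The exponents of $-q$ add up to $\operatorname{inv}(\pi)$, and the exponents $[\pi(k)<k]$ add up to $e(\pi)$. Therefore
$$
\det=\sum_{\pi\in S_n}(-q)^{\operatorname{inv}(\pi)}q^{e(\pi)}\;x_{n\pi(n)}\star\cdots\star x_{1\pi(1)}.
$$

### Step 4. The ideals agree

We claim that, for $z=\det$ and for $z=x_{kl}^\ell$,
$$
z\star b=zb\quad(b\in A),\qquad x_{ij}\star z=x_{ij}z\quad(1\le i,j\le n).\tag{12}
$$

Let $z=\det$. Since $z$ is grouplike, $r(z,\cdot)$ is multiplicative, so the two scalar factors in (3) cancel. This gives the first equation. The second is (11) with $k=n$.

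Let $z=x_{kl}^\ell$. Since $q^\ell=1$, formula (9) gives $L(z)=z\cdot\mathrm{Id}$. In other words,
$$
z_{(1)}\,r(z_{(2)},b)=\varepsilon(b)\,z\tag{13}
$$
holds when $b$ is a generator, and hence for all $b\in A$ by (5). Then (6) and (F1) give $z\star b=bz=zb$.

For the second equation we use transposition, $\tau(x_{ij})=x_{ji}$. It is an algebra automorphism of $A$ that reverses the coproduct. Moreover $r(\tau b,\tau a)=r(a,b)$, because both sides obey the first line of (5) and agree on generators. Applying $\tau$ to (13) for $x_{lk}^\ell$ therefore gives $r(x_{ij},z_{(1)})\,z_{(2)}=\delta_{ij}z$. Now (10), with all $c_i=1$, completes the proof of (12).

Each such $z$ is central in $A$. By (12) it also $\star$-commutes with the generators $x_{ij}$, so it is central in $(A,\star)$ by Step 1.

Let $Z$ consist of the elements $x_{kl}^\ell-\delta_{kl}$, together with $\det-1$ in the $SL_n$ case. Then
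$$
\sum_{z\in Z}zA=\sum_{z\in Z}z\star A
$$
is the two-sided ideal generated by $Z$ for either product. So $\star$ descends to the quotient, and the small reflection equation algebra is the quotient of $(A,\star)$ by the ideal generated by $Z$. By Steps 1–3, $\phi^{-1}$ identifies $(A,\star)$ with $B$ and carries $Z$ to the relations (N), (U) and, in the $SL_n$ case, (D). This proves the theorem. $\blacksquare$

## 5. The two misprints

This section is not needed for the proof. Written out, (Q3) is
$$
\begin{aligned}
u_{kj}u_{il}-q^{\delta_{kl}-\delta_{ij}}u_{il}u_{kj}={}&-h\,q^{\delta_{il}-\delta_{ij}}u_{kl}u_{ij}-\delta_{il}\,h^2\sum_{m<l}u_{km}u_{mj}\\
&+\delta_{kl}\,h\,q^{-\delta_{ij}}\sum_{m<l}u_{im}u_{mj}-\delta_{ij}(1-q^{-2})\sum_{m<j}u_{km}u_{ml}.
\end{aligned}
$$
In [CL, (4.8)] the coefficient $h^2$ is printed as $h^2q^{-1}$. In (D), the statistic $e(\pi)$ is printed as $\#\{i:\pi(i)>i\}$. Our versions agree with [JW] under the reversal of indices prescribed in [CL, Remark 4.4], which also reverses this inequality.

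To see that the printed relations fail, take $n=3$ and $\ell=5$ over $\mathbb C$. For $j=1$, $i=l=2$, $k=3$, the two versions of (Q3) differ by a nonzero multiple of $u_{31}u_{11}$. The two versions of (D) differ by
$$
(q^4-q^3)\,(u_{31}u_{23}u_{12}-u_{32}u_{21}u_{13}).
$$
By the basis found in Step 1, these differences map to nonzero elements of $A_2$ and $A_3$.

They remain nonzero in $o(GL_3)$, because the ordered monomials with all exponents below $\ell$ form a basis of that algebra [Ta, §5].

They also remain nonzero in $o(SL_3)$. Indeed, $o(GL_3)$ is $\mathbb Z/5$-graded and satisfies $\det^5=1$ [PW, Lemma 7.2.3]. If a homogeneous element $v$ lies in the ideal $(\det-1)$, then $v(1+\det+\dots+\det^4)=0$. The five summands have distinct degrees modulo $5$, so $v=0$.
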